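\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ETH}{\textsf{ETH}}
\newcommand{\tw}{\textsf{tw}}
\newcommand{\vc}{\textsf{vc}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\LC}{\textsc{Labeled Contractibility}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\defproblem}[3]{%
  \par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
  #1\\ \textbf{Input:} #2\\ \textbf{Question:} #3
  \end{minipage}}\par\medskip}

\title{A Short Proof of the Tight Treewidth Bound for\\
Labeled Graph Contractions}
\author{Claude}
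\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \LC\ problem asks whether edge contractions can turn a vertex-labeled
graph $G$ into a prescribed vertex-labeled graph $H$. Mathur and
Tale~[FSTTCS 2025] solved it in time
$2^{\calO(\tw^2)}\cdot|V(G)|^{\calO(1)}$, where $\tw$ is the treewidth of
$G$, and showed that the exponent cannot be lowered to $o(\tw^2)$ under the
Exponential Time Hypothesis (\ETH).

We give short proofs of both statements. Our algorithm searches for a small
set of edges whose contraction in \emph{both} graphs makes them equal. It
rests on one pruning lemma and treats all nodes of a tree decomposition
alike. Our lower bound is a direct, linear-size reduction from
\textsc{3-Sat} with one vertex for each occurrence of a literal. It also
applies to the vertex cover number and the feedback vertex set number, which
answers a question of Mathur and Tale.

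\medskip\noindent\emph{Keywords}: Edge Contraction, Labeled Graphs,
Treewidth, Vertex Cover, Exponential Time Hypothesis
\end{abstract}

\section{Introduction}

Among the basic ways of modifying a graph, edge contraction leads to hard
problems especially quickly. Brouwer and Veldman~\cite{BV87} proved that it
is \textsf{NP}-complete even to recognize the graphs that contract to a path
on four vertices. Contraction problems have since been examined through
parameterized complexity for many target classes, such as paths and
trees~\cite{HHLLP14}, bipartite graphs~\cite{HHLP13}, and split
graphs~\cite{ALSZ19}.

Lafond and Marchand~\cite{LM25} considered the setting in which vertices have
distinct names and the target must be reached exactly, names included.

\defproblem{\LC}{Labeled graphs $G$ and $H$ such that
$V(H)\subseteq V(G)$.}{Does some sequence of labeled contractions transform
$G$ into $H$?}

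\noindent
They deduced from Courcelle's theorem that the problem is fixed-parameter
tractable in the treewidth $\tw$ of $G$. Mathur and Tale~\cite{MT25} then
determined the right dependence on this parameter. The purpose of this paper
is to give a simpler proof of their theorem.

\begin{theorem}[Mathur and Tale~\cite{MT25}]
\label{thm:main}
The following hold for \LC.
\begin{itemize}[nolistsep]
\item It can be solved in time $2^{\calO(\tw^2)}\cdot|V(G)|^{\calO(1)}$.
\item Assuming the \ETH, it cannot be solved in time
$2^{o(\tw^2)}\cdot|V(G)|^{\calO(1)}$.
\end{itemize}
\end{theorem}

The only earlier proof we know is the one in~\cite{MT25}. Its algorithm
records, for each set of vertices being merged, whether the surviving vertex
lies below, in, or above the current bag. It guesses the non-adjacencies of
survivors that are yet to appear, and verifies a separate transition for each
of five types of node. We avoid this bookkeeping by contracting the same
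edges in $H$ as in $G$. The edges of $H$ then move along with the
contractions, and a count shows that the survivors need not be tracked at all
(Lemma~\ref{lem:solution}). We also store actual edge sets, so no transitions
between states are needed: each node takes unions and prunes the result
(Lemma~\ref{lem:prune}).

Two ingredients of the algorithm are borrowed. Working on a tree
decomposition of $G\cup H$ is the idea of Lafond and Marchand, and is also
used in~\cite{MT25}; we include a proof of the width bound that it requires.
Keeping a representative family of partial solutions is a standard technique,
used for example by Bodlaender et al.~\cite{BCKN15}. As in~\cite{MT25}, the
quadratic exponent comes from the adjacencies between the sets that meet a
bag.

The lower bound in~\cite{MT25} starts from \textsc{Sub-Cubic Partitioned
Vertex Cover}, whose hardness is a separate theorem of Agrawal et
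al.~\cite{ALSZ19}, and enforces its budgets with gadgets of size
$2^{\calO(\sqrt n)}$. We keep the idea of~\cite{MT25} that a constraint is
an edge which the contractions must create, but start from \textsc{3-Sat} and
use no budgets. We address the constraints by pairs of vertices from a set of
size $\calO(\sqrt n)$, a device that appears in the lower bounds of
Pilipczuk~\cite{Pil11} and Muzi et al.~\cite{MORS17}. The shorter reduction
proves more. Let $\vc$ denote the vertex cover number of $G$.

\begin{theorem}
\label{thm:vc}
Assuming the \ETH, \LC\ cannot be solved in time
$2^{o(\vc^2)}\cdot|V(G)|^{\calO(1)}$, even when $H$ is complete and $V(H)$ is
a vertex cover of $G$.
\end{theorem}

Since $\tw\le\vc$, this implies the second part of Theorem~\ref{thm:main}.
The pathwidth and the feedback vertex set number are also at most $\vc$, so
the same bound holds for them. Mathur and Tale asked whether the feedback
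vertex set number or the vertex cover number allows a faster algorithm. Under
the \ETH, the exponent stays quadratic for both.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelims} fixes notation and states the two external results
that we use, namely a treewidth approximation algorithm and the usual
consequence of the Sparsification Lemma. Section~\ref{sec:treewidth} gives
the algorithm and then the lower bound. Section~\ref{sec:conclusion} closes
with an open problem.

\section{Preliminaries}
\label{sec:prelims}

Graphs are finite and simple, and vertices are identified with their labels.
Two graphs are \emph{equal} if they have the same vertices and the same
edges. We write $[q]=\{1,\dots,q\}$, and $\binom X2$ for the set of unordered
pairs from $X$. Two disjoint vertex sets are \emph{adjacent} in a graph if
some edge joins them.

A \emph{labeled contraction} of an edge $uv$ into $u$ joins $u$ to all other
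neighbors of $v$ and deletes $v$. We call $(G,H)$ a \textsc{Yes}-instance if
a sequence of these operations transforms $G$ into $H$.

\begin{definition}[\cite{LM25}]
A \emph{witness structure} for $(G,H)$ is a partition $(W_h)_{h\in V(H)}$ of
$V(G)$ such that
\begin{itemize}[nolistsep]
\item $h\in W_h$ and $G[W_h]$ is connected, for every $h\in V(H)$; and
\item for $h\ne h'$, the sets $W_h$ and $W_{h'}$ are adjacent in $G$ exactly
when $hh'\in E(H)$.
\end{itemize}
\end{definition}

An instance is a \textsc{Yes}-instance if and only if it has a witness
structure. Indeed, given the contractions, let $W_h$ consist of $h$ and the
vertices merged into it. Given the partition, contract a spanning tree of
each $G[W_h]$ into $h$.

A \emph{tree decomposition} of a graph assigns a vertex set $X_t$, called a
\emph{bag}, to each node $t$ of a tree. Every edge must lie inside some bag,
and the nodes whose bags contain a given vertex must form a nonempty subtree.
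The \emph{width} is the largest bag size minus one, and the \emph{treewidth}
is the least possible width. One may assume, without changing the width, that
the tree has linearly many nodes and is rooted with at most two children per
node; see~\cite[Chapter~7]{CFK15}.

\begin{proposition}[Korhonen~\cite{Kor21}]
\label{prop:approx}
Given an $n$-vertex graph and an integer $\ell$, one can in time
$2^{\calO(\ell)}n$ either find a tree decomposition of width at most
$2\ell+1$ or conclude that the treewidth exceeds $\ell$.
\end{proposition}

\begin{proposition}[Impagliazzo, Paturi and Zane~\cite{IPZ01}]
\label{prop:eth}
Assuming the \ETH, satisfiability of formulas with $n$ variables and $m$
clauses, each of at most three literals, cannot be decided in time
$2^{o(n+m)}$.
\end{proposition}

\section{Parameterized by Treewidth}
\label{sec:treewidth}

The first subsection proves the upper bound in Theorem~\ref{thm:main}. The
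second, which is independent of it, proves Theorem~\ref{thm:vc} and with it
the lower bound.

\subsection{Algorithmic Result}

Let $V=V(G)$ and $k=|V|-|V(H)|$. We assume that every connected component of
$G$ contains a vertex of $H$, since otherwise there is no witness structure.

For a set $S\subseteq\binom V2$, the \emph{$S$-classes} are the vertex sets
of the connected components of the graph $(V,S)$. We define two graphs $G/S$
and $H/S$, both having the $S$-classes as vertices. Two distinct classes are
adjacent in $G/S$ if an edge of $G$ joins them, and in $H/S$ if an edge of
$H$ joins them. The pairs in $S$ need not be edges of either graph.

\begin{definition}[Solution]
A \emph{solution} is a set $S\subseteq E(G)$ with $|S|\le k$ and $G/S=H/S$.
\end{definition}

\begin{lemma}
\label{lem:solution}
$(G,H)$ is a \textsc{Yes}-instance if and only if it has a solution.
\end{lemma}

\begin{proof}
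Given a witness structure, let $S$ consist of the edges of one spanning tree
of each $G[W_h]$. Then $|S|=k$, the $S$-classes are the sets $W_h$, and the
adjacency condition says that $G/S=H/S$.

Conversely, let $S$ be a solution. A class with no vertex of $H$ would be
isolated in $H/S$, hence in $G/S$, and so would be a component of $G$. We
have excluded this, so every class meets $V(H)$. As there are at least
$|V|-|S|\ge|V(H)|$ classes, each contains exactly one vertex of $H$. The
classes are connected in $G$, and $G/S=H/S$ is now the adjacency condition of
a witness structure.
\end{proof}

Let $G\cup H$ be the graph on $V$ with edge set $E(G)\cup E(H)$. A bound of
the following kind is due to Lafond and Marchand~\cite{LM25}.

\begin{lemma}
\label{lem:union}
If $(G,H)$ is a \textsc{Yes}-instance, then $G\cup H$ has treewidth at most
$2\tw+1$.
\end{lemma}

\begin{proof}
Fix a witness structure and an optimal tree decomposition of $G$. Add each
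$h\in V(H)$ to every bag that meets $W_h$. This at most doubles the size of a
bag. The bags that meet $W_h$ form a subtree, as $G[W_h]$ is connected. If
$hh'\in E(H)$, then an edge of $G$ joins $W_h$ to $W_{h'}$, and a bag
containing this edge now contains $h$ and $h'$.
\end{proof}

The next lemma is the core of the algorithm. It says that few edge sets on
one side of a small separator suffice for all completions on the other side.

\begin{lemma}[Pruning]
\label{lem:prune}
Let $V$ be the disjoint union of sets $U,X,Z$ such that no edge of $G\cup H$
joins $U$ to $Z$, and let $\calF$ be a family of subsets of $E(G-Z)$. In time
$|\calF|\cdot2^{\calO(|X|^2)}\cdot|V|^{\calO(1)}$ one can find a subfamily
$\calF'$ of size at most $4^{|X|^2}$ with the following property. If
$P\in\calF$ and $R\subseteq E(G-U)$ are disjoint and $P\cup R$ is a solution,
then $P'\cup R$ is a solution for some $P'\in\calF'$.
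\end{lemma}

\begin{proof}
Let $P\in\calF$ and $Q\subseteq\binom X2$; the set $Q$ will stand in for the
connections made by $R$. Every $(P\cup Q)$-class is a subset of $U\cup X$ or
a single vertex of $Z$. Call a class \emph{inner} if it is contained in $U$.
\begin{itemize}[nolistsep]
\item The pair $(P,Q)$ is \emph{admissible} if every inner class has the same
neighbors in $G/(P\cup Q)$ as in $H/(P\cup Q)$.
\item The \emph{residue} of $(P,Q)$ is the ordered pair of graphs obtained
from $G/(P\cup Q)$ and $H/(P\cup Q)$ by deleting the inner classes and
renaming every other class $K$ as $K\setminus U$.
\end{itemize}
For each $Q$ and each residue, put into $\calF'$ one smallest $P\in\calF$
such that $(P,Q)$ is admissible and has this residue, if there is such a $P$.

The vertices of a residue are the singletons of $Z$ and the parts of a
partition of $X$. Since $Z$ has no neighbors in $U$, this partition
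determines all edges at the singletons of $Z$. A residue is therefore
determined by a partition of $X$ and two graphs on its parts. Each of these
three objects, as well as $Q$, can be chosen in at most $2^{\binom{|X|}2}$
ways, so $|\calF'|\le4^{|X|^2}$. Going through all pairs $(P,Q)$ computes
$\calF'$ in the stated time.

Now fix $R\subseteq E(G-U)$, and let $Q$ consist of the pairs from $X$ that
lie in a common $R$-class. We claim that, for every $P\in\calF$, the equality
$G/(P\cup R)=H/(P\cup R)$ holds if and only if
\begin{enumerate}[label=(\roman*),nolistsep]
\item $(P,Q)$ is admissible, and
\item the two graphs in the residue of $(P,Q)$ become equal when we merge,
for each edge of $R$, the vertices containing its ends.
\end{enumerate}

By the choice of $Q$, the $(P\cup R)$-classes arise from the
$(P\cup Q)$-classes by merging along the edges of $R$. These edges avoid $U$,
so the inner classes stay as they are. Moreover, no two classes contained in
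$U\cup X$ end up merged. Indeed, on a path in $P\cup R$ between two vertices
of $U\cup X$, every maximal subpath of $R$-edges has both ends in $X$, and
can be replaced by a pair from $Q$. All neighbors of an inner class are
contained in $U\cup X$, so they remain distinct. Hence (i) holds exactly when
$G/(P\cup R)$ and $H/(P\cup R)$ have the same edges at the inner classes.
Deleting the inner classes from these two graphs leaves, up to the renaming,
the two merged graphs in (ii). This proves the claim.

Finally, suppose that $P\in\calF$ is disjoint from $R$ and that $P\cup R$ is
a solution. Then $P$ satisfies (i) and (ii). So $\calF'$ contains a set $P'$
with $|P'|\le|P|$ such that $(P',Q)$ is admissible and has the same residue
as $(P,Q)$. Thus $P'$ satisfies (i) and (ii) as well, and
$|P'\cup R|\le|P|+|R|\le k$. By the claim, $P'\cup R$ is a solution.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
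Apply Proposition~\ref{prop:approx} to $G$ with $\ell=0,1,\dots$ until it
returns a decomposition. Its width $w$ satisfies $\tw\le w\le2\tw+1$. Then
apply the proposition to $G\cup H$ with $\ell=2w+1$. If the treewidth exceeds
$\ell$, reject, as justified by Lemma~\ref{lem:union}. Otherwise we have a
tree decomposition of $G\cup H$ of width $\calO(w+1)$, which we take to be
rooted, with $\calO(|V|)$ nodes and at most two children per node.

Assign each edge of $G$ to one node whose bag contains it. Let $D_t$ be the
set of edges assigned to $t$, and $E_t$ the set of edges assigned to the
subtree rooted at $t$. Let $Z_t$ be the set of vertices in no bag of this
subtree, and let $U_t=V\setminus(X_t\cup Z_t)$. The vertices of $U_t$ occur
only in bags of the subtree. Hence no edge of $G\cup H$ joins $U_t$ to $Z_t$,
and
\[
E_t\subseteq E(G-Z_t),\qquad E(G)\setminus E_t\subseteq E(G-U_t).
\]

We compute a family $\calF_t$ of subsets of $E_t$ for each node $t$, from the
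leaves upwards. If $t$ has children $t_1,\dots,t_d$, where $0\le d\le2$, form
the family
\begin{equation}
\label{eq:unions}
\{\,D\cup P_1\cup\dots\cup P_d \;:\; D\subseteq D_t,\
P_i\in\calF_{t_i}\text{ for all }i\in[d]\,\},
\end{equation}
and obtain $\calF_t$ by applying Lemma~\ref{lem:prune} to it with the
partition $U_t,X_t,Z_t$. Accept if the family at the root contains a
solution, which can be checked directly. Each family~\eqref{eq:unions} has
$2^{\calO(w^2)}$ members, so the running time is
$2^{\calO(\tw^2)}\cdot|V|^{\calO(1)}$.

By Lemma~\ref{lem:solution}, the algorithm accepts only
\textsc{Yes}-instances. For the converse, we show by induction on $t$ that
\emph{for every solution $S$ there is a $P\in\calF_t$ such that
$(S\setminus E_t)\cup P$ is a solution}. The sets
$D_t,E_{t_1},\dots,E_{t_d}$ partition $E_t$. Applying the induction
hypothesis to the children one after the other gives a solution
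\[
(S\setminus E_t)\cup(S\cap D_t)\cup P_1\cup\dots\cup P_d
\qquad\text{with }P_i\in\calF_{t_i}.
\]
This is the disjoint union of $R=S\setminus E_t$ and a member
of~\eqref{eq:unions}, so Lemma~\ref{lem:prune} supplies the required $P$. At
the root we have $E_t=E(G)$, so the family there contains a solution whenever
one exists.
\end{proof}

\subsection{Conditional Lower Bound}

We now prove Theorem~\ref{thm:vc}. Let $\psi$ be a formula as in
Proposition~\ref{prop:eth}. By a standard step due to Tovey~\cite{Tov84}, we
may assume that every variable occurs at most three times. Namely, if a
variable has $s>3$ occurrences, replace them by new variables
$x_1,\dots,x_s$, and force these to be equal by adding the clauses
$\neg x_i\lor x_{i+1}$, with indices modulo $s$. The formula grows by a
constant factor. Let $n$ and $m$ be its numbers of variables and clauses
after this step.

We view each clause as a set of \emph{occurrences} of literals. As in Karp's
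reduction to \textsc{Clique}~\cite{Kar72}, we look for a consistent choice of
occurrences. A \emph{conflict} is a pair formed by a positive and a negative
occurrence of the same variable. Each variable has at most two conflicts,
which we number. The formula is satisfiable if and only if some set of
occurrences meets every clause and contains no conflict.

Let $q=\lceil\sqrt{n+m}\,\rceil$. Give the clauses distinct \emph{addresses}
in $[q]\times[q]$, and do the same for the variables.

\medskip
\noindent\emph{Construction of $H$:}
Let $H$ be the complete graph on the $5q$ vertices
$a_i,b_i,c_i,d^1_i,d^2_i$ for $i\in[q]$. We associate a distinct edge of $H$,
called a \emph{demand}, with each clause and each conflict.
\begin{itemize}[nolistsep]
\item The clause with address $(i,j)$ has the demand $a_ib_j$.
\item The $\ell$-th conflict of the variable with address $(i,j)$ has the
demand $c_id^\ell_j$.
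\end{itemize}

\medskip
\noindent\emph{Construction of $G$:}
Delete all demands from $H$, and add every occurrence as a new vertex.
Suppose that the clause of an occurrence $v$ has address $(i,j)$ and its
variable has address $(i',j')$. Join $v$ to $a_i$, $b_j$ and $c_{i'}$, and
also to $d^\ell_{j'}$ whenever $v$ belongs to the $\ell$-th conflict of its
variable.

\medskip
The occurrences form an independent set. Since the neighbors of $v$ use only
these two addresses, we have the following property.
\begin{itemize}
\item[$(*)$] An occurrence is adjacent to both ends of the demand of a clause
or conflict if and only if it belongs to that clause or conflict.
\end{itemize}

\begin{lemma}
\label{lem:reduction}
The formula $\psi$ is satisfiable if and only if $(G,H)$ is a
\textsc{Yes}-instance.
\end{lemma}

\begin{proof}
As the occurrences are independent, a partition of $V(G)$ into connected sets
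$W_h\ni h$ amounts to sending each occurrence $v$ to one of its neighbors
$h$, so that $v\in W_h$. Since $H$ is complete, such a partition is a witness
structure exactly when $W_h$ and $W_{h'}$ are adjacent for every demand
$hh'$; all other pairs are already edges of $G$. For a demand $hh'$, the two
sets are adjacent exactly when a common neighbor of $h$ and $h'$ is sent to
$h$ or $h'$. By $(*)$, we obtain a witness structure if and only if
\emph{every clause and every conflict has an occurrence that is sent to an
end of its demand}.

\smallskip
\noindent$(\Rightarrow)$
Fix a satisfying assignment. Send each true occurrence to its neighbor $a_i$,
and each false occurrence to its neighbor $c_{i'}$. Every clause has a true
occurrence and every conflict has a false one, so the condition holds.

\smallskip
\noindent$(\Leftarrow)$
Given a witness structure, select the occurrences that are sent to a vertex
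of the form $a_i$ or $b_j$. By the condition, every clause has a selected
occurrence and every conflict has an unselected one. Hence $\psi$ is
satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
The instance $(G,H)$ is built in polynomial time and has $\calO(n+m)$
vertices and edges. The graph $H$ is complete, and $V(H)$ is a vertex cover
of $G$ of size $5q=\calO(\sqrt{n+m})$. By Lemma~\ref{lem:reduction}, an
algorithm with running time $2^{o(\vc^2)}\cdot|V(G)|^{\calO(1)}$ would decide
$\psi$ in time $2^{o(n+m)}$, contradicting Proposition~\ref{prop:eth}.
\end{proof}

The bags $V(H)\cup\{v\}$, one for each occurrence $v$, form a path
decomposition of $G$ of width $5q$. Thus the same instances give the lower
bound for treewidth, and the proof of Theorem~\ref{thm:main} is complete.

\section{Conclusion}
\label{sec:conclusion}

We reproved the tight treewidth bound for \LC\ using one pruning lemma and
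one direct reduction. The reduction shows that the quadratic exponent is
needed already when $H$ is a clique and every vertex to be removed has at
most five neighbors, all of them in $H$.

Our algorithm relies on a single set of edges describing the contractions in
both graphs. In the more general \textsc{Maximum Common Labeled Contraction}
problem, each graph is contracted along its own edges. Lafond and
Marchand~\cite{LM25} left its complexity on graphs of bounded treewidth open,
and the argument given here does not settle it.

\begin{thebibliography}{99}

\bibitem{ALSZ19}
A.~Agrawal, D.~Lokshtanov, S.~Saurabh, and M.~Zehavi.
Split contraction: The untold story.
\emph{ACM Transactions on Computation Theory}, 11(3), 2019.

\bibitem{BCKN15}
H.~L. Bodlaender, M.~Cygan, S.~Kratsch, and J.~Nederlof.
Deterministic single exponential time algorithms for connectivity problems
parameterized by treewidth.
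\emph{Information and Computation}, 243:86--111, 2015.

\bibitem{BV87}
A.~E. Brouwer and H.~J. Veldman.
Contractibility and NP-completeness.
\emph{Journal of Graph Theory}, 11(1):71--79, 1987.

\bibitem{CFK15}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx,
M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{HHLLP14}
P.~Heggernes, P.~van~'t Hof, B.~L\'ev\^eque, D.~Lokshtanov, and C.~Paul.
Contracting graphs to paths and trees.
\emph{Algorithmica}, 68(1):109--132, 2014.

\bibitem{HHLP13}
P.~Heggernes, P.~van~'t Hof, D.~Lokshtanov, and C.~Paul.
Obtaining a bipartite graph by contracting few edges.
\emph{SIAM Journal on Discrete Mathematics}, 27(4):2143--2156, 2013.

\bibitem{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{Journal of Computer and System Sciences}, 63(4):512--530, 2001.

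\bibitem{Kar72}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum Press,
1972.

\bibitem{Kor21}
T.~Korhonen.
A single-exponential time 2-approximation algorithm for treewidth.
In \emph{FOCS 2021}. arXiv:2104.07463.

\bibitem{LM25}
M.~Lafond and B.~Marchand.
The parameterized landscape of labeled graph contractions.
In \emph{WADS 2025}, LIPIcs 349, article 42. arXiv:2502.16096.

\bibitem{MT25}
Y.~Mathur and P.~Tale.
A finer view of the parameterized landscape of labeled graph contractions.
In \emph{FSTTCS 2025}, LIPIcs 360, article 43. Our comparisons refer to the
full version, arXiv:2510.06102, dated February 2026.

\bibitem{MORS17}
I.~Muzi, M.~P. O'Brien, F.~Reidl, and B.~D. Sullivan.
Being even slightly shallow makes life hard.
In \emph{MFCS 2017}. arXiv:1705.06796.

\bibitem{Pil11}
Mi.~Pilipczuk.
Problems parameterized by treewidth tractable in single exponential time: A
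logical approach.
In \emph{MFCS 2011}. arXiv:1104.3057.

\bibitem{Tov84}
C.~A. Tovey.
A simplified NP-complete satisfiability problem.
\emph{Discrete Applied Mathematics}, 8(1):85--89, 1984.

\end{thebibliography}

\end{document}
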